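\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\me}{\widetilde\alpha}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\ord}{\operatorname{ord}}

\counterwithin{equation}{subsection}
\counterwithout{subsection}{section}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{intro-theorem}{Theorem}
\renewcommand{\theequation}{\thesubsection.\arabic{equation}}
\newtheorem{intro-corollary}[intro-theorem]{Corollary}
\newtheorem{intro-conjecture}[intro-theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
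\theoremstyle{remark}
\newtheorem{rmk}[equation]{Remark}

\begin{document}

\title[The worst singularities in generic families]{The worst singularities in generic families via minimal exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Arnold asked for the largest singularity index $\beta_l(n)$ that occurs in generic $l$-parameter families of functions of $n$ variables. We prove that critical points with minimal exponent at most $\frac n\delta$ have codimension at least $\binom{n+\delta-3}{n}$ in the space of jets. Writing $\beta_l(n)=\frac n2-\frac n\delta$, this determines $\delta$ up to an additive error of $3$ for all $n$ and $l$. For each $d\ge3$ and all large $n$, we prove that points of multiplicity $d$ form the unique largest family with minimal exponent at most $\frac nd$, which gives the exact value $\beta_l(n)=\frac n2-\frac nd$ on an asymptotically optimal range of $l$. We also solve the corresponding problem for minimum points, for all large $l$.

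The uniform bound comes from a new lower bound for the colength of the integral closure of the Jacobian ideal in terms of the minimal exponent.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

How degenerate can a critical point be if it cannot be removed from a family with $l$ parameters? Arnold \cite{Arnold73,Arnold75} measured the degeneracy by the singularity index, which governs the decay of oscillatory integrals and the brightness of caustics, and posed the problem of finding its largest value. The classical approach is to list all singularities of codimension at most $l$ and to compute the index of each; see \cite{AGV88}.

Such lists exist only in small codimension. Moreover, the index is not in general visible on a Newton polyhedron, so it is not enough to compare the strata defined by vanishing of monomials. We bound the codimension of every stratum in terms of its index, without any classification.

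Throughout, $\O=\C\{x_1,\dots,x_n\}$, its maximal ideal is $\m$, and $P_{n,N}$ is the space of complex polynomials of degree at most $N$ in $n$ variables. For real $y$, we set $\binom yn=\frac{y(y-1)\cdots(y-n+1)}{n!}$. The set $\N$ contains $0$.

\smallskip
\noindent
{\bf Arnold's problem and the codimension of singularities.} Let $\me(f)$ be the \emph{minimal exponent} of $f\in\m^2$ at the origin, with the convention $\me(0)=0$. The (complex) \emph{singularity index} of $f$ is $\frac n2-\me(f)$. For $0<\alpha\le\frac n2$, put
$$
Z_{n,N}(\alpha):=\left\{f\in P_{n,N}\cap\m^2\mid\me(f)\le\alpha\right\},\qquad
\kappa_n(\alpha):=\lim_{N\to\infty}\codim\left(Z_{n,N}(\alpha),P_{n,N}\right).
$$
The sequence is eventually constant; see Section \ref{sec:admissible}. An $l$-parameter family provides $l+n+1$ degrees of freedom: the parameters, the position of the point, and the critical value. Accordingly, Arnold's maximal singularity index is
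$$
\beta_l(n):=\sup\left\{\tfrac n2-\alpha\mid\kappa_n(\alpha)\le l+n+1\right\}.
$$
The published results closest to ours are the following:
\begin{itemize}
\item The maximal index was computed from the classification for $l\le10$ (\cite{Arnold73,Arnold75}; see \cite{AGV88} for the real and complex versions).
\item The codimension of a $\mu$-constant stratum is bounded below in terms of the number of spectral values less than $\me(f)+1$ (\cite{Varchenko82}). This does not by itself give a bound in terms of $\me(f)$.
\item The minimal exponent is bounded below by the polar invariants of general linear sections, as conjectured by Teissier (\cite{DM23}), and by the log canonical threshold of $(f)+J_f^2$, where $J_f$ is the Jacobian ideal (\cite{CKM22}).
\end{itemize}

A point of multiplicity $d$ has minimal exponent at most $\frac nd$ and imposes $\binom{n+d-1}{n}$ conditions. Our first result says that no other singularity is much cheaper, in any dimension.

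\begin{intro-theorem}\label{thm:uniform}
For every $n\ge1$ and every real number $\delta\ge2$, we have
$$
\binom{n+\delta-3}{n}\le\kappa_n\left(\frac n\delta\right)\le\binom{n+\lceil\delta\rceil-1}{n}.
$$
Consequently, for every $l\ge0$, if $d$ is the integer with $\binom{n+d-1}{n}\le l+n+1<\binom{n+d}{n}$, then
$$
\frac n2-\frac nd\le\beta_l(n)\le\frac n2-\frac n{d+3}.
$$
\end{intro-theorem}

No relation between $n$ and $l$ is assumed. For instance, we may fix the exponent and let the dimension grow. Stirling's formula then gives the exact order of magnitude of the codimension.

\begin{intro-corollary}\label{cor:growth}
For each $\alpha>0$, there are constants $c,C>0$ such that for all large $n$,
$$
c\le\sqrt n\left(\frac{\alpha}{(1+\alpha)^{1+1/\alpha}}\right)^{n}\kappa_n(\alpha)\le C.
$$
\end{intro-corollary}

A hypersurface singularity is rational if and only if $\me>1$ \cite{Saito93}. Thus non-rational singularities first appear in generic families when the number of parameters is of order $4^n/\sqrt n$.

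When the dimension is large compared with $d$, we remove the error in Theorem \ref{thm:uniform} and identify the extremal singularities.

\begin{intro-theorem}\label{thm:exact}
Fix an integer $d\ge3$ and $\epsilon>0$. For all sufficiently large $n$, the following hold.

\noindent
(1) $\kappa_n(\frac nd)=\binom{n+d-1}{n}$. For every $N\ge d$, the space $P_{n,N}\cap\m^d$ is the unique irreducible component of $Z_{n,N}(\frac nd)$ of largest dimension.

\noindent
(2) $\beta_l(n)=\frac n2-\frac nd$ whenever $\binom{n+d-1}{n}\le l+n+1\le(2-\epsilon)\binom{n+d-1}{n}$.

\noindent
(3) $\beta_l(n)>\frac n2-\frac nd$ whenever $l+n+1\ge2\binom{n+d-1}{n}$.
\end{intro-theorem}

The proof uses the Thom--Sebastiani theorem and Park's formula for the minimal exponent of a cone \cite{Park25}.

These results fall short of a formula for $\beta_l(n)$ at every pair $(n,l)$. Outside the ranges described in Theorem \ref{thm:exact} and Remark \ref{rmk:stable}, we only claim the estimate of Theorem \ref{thm:uniform}. In particular, we do not prove the following statement.

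\begin{intro-conjecture}
The equality $\kappa_n(\frac nd)=\binom{n+d-1}{n}$ holds for all integers $n\ge1$ and $d\ge2$.
\end{intro-conjecture}

\smallskip
\noindent
{\bf The Jacobian ideal and the minimal exponent.} The tangent space to a $\mu$-constant family lies in the integral closure $\overline{J_f}$ of the Jacobian ideal. Theorem \ref{thm:uniform} therefore reduces to an inequality for a single germ.

\begin{intro-theorem}\label{thm:colength}
Let $f\in\m^2$ have an isolated critical point. If $\me(f)\le\frac n\delta$ with $\delta\ge2$, then
$$
\dim_\C\O/\overline{J_f}\ge\binom{n+\delta-3}{n}.
$$
\end{intro-theorem}

For $f=x_1^d+\dots+x_n^d$, we have $\me(f)=\frac nd$ and $\overline{J_f}=\m^{d-1}$, of colength $\binom{n+d-2}{n}$. Hence the constant $3$ cannot be replaced by any number less than $2$.

To prove the theorem, we represent all vanishing cycles in the level set $\{f=t\}$ inside a semialgebraic set whose points are, at every scale $\rho$, within distance $\rho$ of a point where $|\nabla f|\le t/\rho$. This is the conclusion of Ekeland's variational principle \cite{Ekeland74}. A large period forces this set to have large volume, and we extract from it a weight system that constrains the initial ideal of $\overline{J_f}$. Bounding integrals by volumes of semialgebraic sets is in the spirit of the stationary set method of \cite{BGZZ21}. Passing to an initial ideal and counting lattice points in a simplex goes back to de Fernex--Ein--Musta\c t\u a \cite{dFEM04} in the case of log canonical thresholds.

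\smallskip
\noindent
{\bf Minimum points.} For Laplace integrals $\int e^{-\lambda f}dx$, only the minima of a real function matter. Vassiliev \cite{Vassiliev77} studied Arnold's problem in this setting by classifying minimum points of small codimension.

\smallskip
\noindent
{\bf Definition.} A \emph{minimum} is a real polynomial $f\in\m^2$ that has a local minimum at the origin and an isolated complex critical point there. The volume of $\{f\le t\}$ near the origin is of order $t^\gamma|\log t|^j$ as $t\to0$, and the \emph{index} of the minimum is $\frac n2-\gamma$. We denote by $\beta_l^{\min}$ the supremum of all $\beta$ such that, for some $n$ and all large $N$, the Zariski closure in $P_{n,N}$ of the set of minima of index at least $\beta$ has codimension at most $l+n+1$.

\begin{intro-theorem}\label{thm:minima}
For all sufficiently large $l$, we have $\beta_l^{\min}=\frac K4$, where $K$ is the largest integer with $\binom{K+3}{3}\le l+K+1$. In particular, $\beta_l^{\min}\sim\frac14(6l)^{1/3}$.
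\end{intro-theorem}

\section{Preliminaries}

\subsection{Minimal exponents}

For $0\ne f\in\m^2$, let $b_f(s)$ be the local Bernstein--Sato polynomial at the origin. The largest root of $b_f(s)/(s+1)$ is $-\me(f)$ \cite{Saito93}. The number $\me(f)$ is positive and rational, and it depends only on the germ of the divisor of $f$. At a smooth point of a divisor, the minimal exponent is $\infty$. We use the following known properties.

\begin{thm}\label{thm:basic}
With the convention $\me(0)=0$, the following hold.

\noindent
(1) For every $\alpha\ge0$, the set $\{f\in P_{n,N}\cap\m^2\mid\me(f)\le\alpha\}$ is Zariski closed.

\noindent
(2) If $f\in\m^m$ with $m\ge2$, then $\me(f)\le\frac nm$.

\noindent
(3) If $m\ge2$ and $g\in\m^2$ does not involve $x_n$, then $\me(x_n^m+g)=\frac1m+\me(g)$.

\noindent
(4) If $f\in\m^2$ is semiquasihomogeneous of degree $1$ with weights $w_1,\dots,w_n$, then $\me(f)=\sum w_i$.
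\end{thm}

For (1) and (2), see \cite[Theorem E]{MP20}. Statement (3) is a case of the Thom--Sebastiani theorem \cite[Theorem 0.8]{Saito94}, and (4) is classical \cite{AGV88}. For homogeneous polynomials, we need the following result of Park.

\begin{thm}[{\cite[Theorem 6.1]{Park25}}]\label{thm:cone}
Let $g$ be a reduced form of degree $d\ge2$ in $k$ variables, and let $\me(X)$ be the least local minimal exponent of the hypersurface $X=\{g=0\}\subset\mathbb P^{k-1}$. Then $\me(g)=\min\{\me(X),\frac kd\}$.
\end{thm}

\subsection{Periods and the Jacobian ideal}\label{sec:periods}

Let $f\in\m^2$ be a polynomial with an isolated critical point at the origin. Let $B$ be a closed Milnor ball containing no other critical point, and put $F_t=B\cap f^{-1}(t)$ for small $t>0$. Homology has complex coefficients. The groups $H_n(B,F_t)\simeq\widetilde H_{n-1}(F_t)$ form a local system, and its flat sections are called horizontal families. For such a family $\Gamma(t)$ and a holomorphic $n$-form $\eta$, there is a convergent expansion
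\begin{equation}\label{eqn:period}
\int_{\Gamma(t)}\eta=\sum_{a,j}c_{a,j}\,t^a(\log t)^j.
\end{equation}

\begin{thm}[{\cite{Malgrange74,Malgrange75}; see also \cite{AGV88}}]\label{thm:periods}
The least exponent $a$ that occurs in \eqref{eqn:period}, for some $\Gamma(t)$ and some $\eta$, is $\me(f)$.
\end{thm}

We shrink $B$ so that a form realizing this exponent is defined on a neighborhood of $B$. Periods can be computed on semialgebraic chains, for which Stokes' formula holds \cite{Herrera66}. For the other standard facts about semialgebraic sets that we use, namely quantifier elimination, triangulation, Hardt triviality, choice and Puiseux expansion, see \cite{BCR98}.

A germ $g$ belongs to $\overline{J_f}$ if and only if $|g|\le C|\nabla f|$ near the origin for some constant $C$. If $g$ is a polynomial, then such an inequality holds on all of $B$ by compactness.

\begin{thm}[{\cite{LS73,Teissier73}; see \cite[Theorem 1.1]{Greuel86}}]\label{thm:mu constant}
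Let $(f_\tau)$ be a holomorphic one-parameter family of germs in $\m^2$ with constant finite Milnor number. Then $\frac{\partial f_\tau}{\partial\tau}\big|_{\tau=0}\in\overline{J_{f_0}}$.
\end{thm}

\subsection{Admissible families}\label{sec:admissible}

The components of the loci in the introduction have the following symmetry.

\begin{defn}
An irreducible closed subset $W\subset P_{n,N}\cap\m^2$ is \emph{admissible} if it is stable under linear changes of coordinates and under multiplication by scalars. We write $\codim W$ for its codimension in $P_{n,N}$, and set $\me(W):=\sup_{f\in W}\me(f)$.
\end{defn}

Since $GL_n\times\C^*$ is connected, every irreducible component of a closed invariant subset of $P_{n,N}\cap\m^2$ is admissible. This applies to $Z_{n,N}(\alpha)$. We allow $n=0$, in which case $W=\{0\}$.

We repeatedly use the affine dimension theorem in the following form. If $W$ is an irreducible subvariety of an affine space $A$, and $L\subset A$ is an affine subspace, then every irreducible component $W'$ of $W\cap L$ satisfies
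\begin{equation}\label{eqn:dimension}
\codim(W',L)\le\codim(W,A).
\end{equation}
Every admissible set contains $0$. Taking $L=P_{n,N}\subset P_{n,N+1}$, we see that the codimension of $Z_{n,N}(\alpha)$ is nondecreasing in $N$. By Theorem \ref{thm:basic}(2), it is at most $\binom{n+d-1}{n}$ for every integer $d\ge\frac n\alpha$. Hence $\kappa_n(\alpha)$ is well defined, and the upper bound for $\kappa_n$ in Theorem \ref{thm:uniform} holds.

\section{The colength of the Jacobian ideal via minimal exponent}

In this section we prove Theorem \ref{thm:colength}. By finite determinacy, we may assume that $f$ is a polynomial. We keep the notation of Section \ref{sec:periods} and write $\alpha=\me(f)$. Constants $c,C>0$ are independent of $t$.

\subsection{Vanishing cycles and almost critical points}

We begin by locating the vanishing cycles. For $t>0$, define
$$
E_t:=\left\{z\in B\;\middle|\;\text{for every }\rho\in(0,1]\text{ there is }z'\in B\text{ with }|z'-z|\le\rho\text{ and }|\nabla f(z')|\le\frac t\rho\right\}.
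$$
These are compact sets, and they form a semialgebraic family.

\begin{lem}\label{lem:cycles}
For all small $t>0$, the map $H_n(E_t,E_t\cap F_t)\to H_n(B,F_t)$ is surjective.
\end{lem}

\begin{proof}
Choose a Milnor ball $B'\subset\frac12B$ on which $|\nabla f|\le t$. Then $B'\subset E_t$. Choose $0<\epsilon<t$ so small that $F_\epsilon\cap B'\hookrightarrow F_\epsilon$ is a homotopy equivalence. Given a class in $\widetilde H_{n-1}(F_t)$, transport it to $F_\epsilon$ and represent it by a cycle $\gamma$ in $F_\epsilon\cap B'$. This cycle bounds a chain in $B'$.

Move $\gamma$ for time $t-\epsilon$ along the vector field $\overline{\nabla f}/|\nabla f|^2$, along which $f$ increases with unit speed. By the \L ojasiewicz inequality, $|\nabla f|\ge c|f|^\vartheta$ on $B$ for some $\vartheta<1$. Each trajectory thus has length at most $Ct^{1-\vartheta}$, and remains in $B$ when $t$ is small. Since $f$ is a trivial fibration over $[\epsilon,t]$, the resulting cycle in $F_t$ represents the given class. It bounds the sum of the swept chain and the chain in $B'$.

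It remains to check that every point $z$ of a trajectory lies in $E_t$. Fix $\rho\in(0,1]$. If the part of the trajectory that precedes $z$ has length at most $\rho$, take for $z'$ its initial point, which lies in $B'$. Otherwise, consider the arc of length $\rho$ that ends at $z$. The integral of $|\nabla f|$ over this arc is the increment of $f$, which is at most $t$. Hence $|\nabla f(z')|\le t/\rho$ at some point $z'$ of the arc.
\end{proof}

Let $\mathbb K$ be the field of convergent complex Puiseux series in $t$, with valuation $\ord$ and valuation ring $R$. Given an arc $z(t)\in R^n$ and a polynomial $h$, put
$$
\nu(h):=\min\{\ord h(z(t)),1\}.
$$
The next proposition finds an arc in $E_t$ along which the logarithmic Jacobians of finitely many prescribed polynomials are controlled by the minimal exponent.

\begin{prop}\label{prop:arc}
Let $\G$ be a finite nonempty set of polynomials. There is an arc $z(t)\in R^n$, with $z(t)\in E_t$ for all small $t>0$, such that for all $h_1,\dots,h_n\in\G$,
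\begin{equation}\label{eqn:jacobian}
\ord\det\left(\partial_jh_i(z(t))\right)\ge\nu(h_1)+\dots+\nu(h_n)-\alpha.
\end{equation}
\end{prop}

\begin{proof}
By Hardt's theorem, the family of pairs $(E_t,E_t\cap F_t)$ is semialgebraically trivial over an interval $(0,t_0)$. Triangulate one pair and transport the triangulation. Let $\Sigma_t\subset E_t$ be the union of the $n$-simplices. These sets form a semialgebraic family.

Each relative simplicial $n$-cycle gives a horizontal family in $H_n(B,F_t)$, and these families span the local system by Lemma \ref{lem:cycles}. By Theorem \ref{thm:periods}, one of them has a period in which the exponent $\alpha$ occurs. This period has absolute value at least $ct^\alpha$ for small $t$. Therefore
\begin{equation}\label{eqn:lower volume}
\int_{\Sigma_t}|dx|\ge ct^\alpha,
\end{equation}
where $|dx|$ is the absolute value of the restriction of $dx_1\wedge\dots\wedge dx_n$ to the smooth part of $\Sigma_t$.

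For $z\in B$, set
$$
\Theta_t(z):=\max_{h_1,\dots,h_n\in\G}\frac{|\det(\partial_jh_i(z))|}{\prod_i\max\{|h_i(z)|,t\}}.
$$
Splitting each $h_i$ into real and imaginary parts, we bound $\Theta_t|dx|$ by a finite sum of densities
$$
\frac{|dk_1\wedge\dots\wedge dk_n|}{\prod_i\max\{|k_i|,t\}},\qquad k_i\in\{\operatorname{Re}h_i,\operatorname{Im}h_i\}.
$$
The map $(k_1,\dots,k_n):\Sigma_t\to\R^n$ takes values in a fixed cube. The number of isolated points in its fibers is bounded independently of $t$, because the fibers form a semialgebraic family. The area formula gives
\begin{equation}\label{eqn:upper volume}
\int_{\Sigma_t}\Theta_t|dx|\le C|\log t|^n.
\end{equation}
Comparing \eqref{eqn:lower volume} and \eqref{eqn:upper volume}, we obtain $\min_{E_t}\Theta_t\le Ct^{-\alpha}|\log t|^n$.

Choose a minimizing point $z(t)\in E_t$ that depends semialgebraically on $t$. It is bounded, so for small $t$ it is given by an element of $R^n$. Since $\max\{|h(z(t))|,t\}$ is comparable to $t^{\nu(h)}$, taking orders in $t$ gives \eqref{eqn:jacobian}.
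\end{proof}

\subsection{From arcs to weights}

Put $I:=\overline{J_f}\cap\C[x_1,\dots,x_n]$, so that $\C[x_1,\dots,x_n]/I\simeq\O/\overline{J_f}$. For $w\in\R_{\ge0}^n$ and $b\in\N^n$, define
$$
w[b]:=w\cdot b+\max\{w_i\mid b_i>0\},\qquad w[0]:=0.
$$
This is the weight of the monomial $x^b$ with its heaviest variable counted one extra time. It is nondecreasing in each $b_i$.

\begin{thm}\label{thm:weights}
After renumbering the variables, there are real numbers $w_1\ge\dots\ge w_n\ge0$ with $\sum w_i\le\alpha$ such that $w[b]\ge1$ whenever $x^b$ is the leading monomial of a nonzero element of $I$ for the lexicographic order $x_1>\dots>x_n$.
\end{thm}

\begin{proof}
Let $\G$ be a finite set of polynomials that is stable under partial derivatives and contains $x_1,\dots,x_n$, as well as a Gr\"obner basis of $I$ for each of the $n!$ lexicographic orders. Take the arc $z(t)$ from Proposition \ref{prop:arc}.

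\smallskip
\noindent
\textit{Claim 1.} After renumbering the variables, there are $w_1\ge\dots\ge w_n\ge0$ with $\sum w_i\le\alpha$ such that
\begin{equation}\label{eqn:derivative}
\nu(\partial_jh)\ge\nu(h)-w_i\quad\text{for all }i,j\text{ and all }h\in\G\cap\C[x_i,\dots,x_n].
\end{equation}

Let $\Lambda\subset\mathbb K^n$ be the $R$-module generated by the vectors $t^{-\nu(h)}\nabla h(z(t))$ for $h\in\G$. It contains $R^n$, because $\G$ contains the coordinates. By \eqref{eqn:jacobian}, the determinant of any $n$ elements of $\Lambda$ has order at least $-\alpha$.

We perform Gaussian elimination, starting from $\Lambda_1=\Lambda$. Suppose that the submodule $\Lambda_i$ of vectors whose first $i-1$ entries vanish is finitely generated. Let $-w_i$ be the least order of an entry of an element of $\Lambda_i$, attained by $v_i\in\Lambda_i$. Renumber $x_i,\dots,x_n$ so that this is the $i$-th entry. Then $\Lambda_i=Rv_i\oplus\Lambda_{i+1}$, and $\Lambda_{i+1}$ is again finitely generated.

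By construction, $w_1\ge\dots\ge w_n\ge0$. The matrix of $v_1,\dots,v_n$ is triangular with determinant of order $-\sum w_i$, so $\sum w_i\le\alpha$. If $h\in\G$ involves only $x_i,\dots,x_n$, then $t^{-\nu(h)}\nabla h(z(t))\in\Lambda_i$. Hence $\ord\partial_jh(z(t))\ge\nu(h)-w_i$. Since $\nu(h)-w_i\le1$, this proves \eqref{eqn:derivative}.

\smallskip

By the monotonicity of $w[b]$, it is enough to treat an element $g\in\G$ of the Gr\"obner basis for the order just chosen. Let $x^b$ be its leading monomial. We have $b\ne0$, since $I\subset\m$. If $i$ is the first index with $b_i>0$, then $g\in\C[x_i,\dots,x_n]$ and $w[b]=w\cdot b+w_i$.

\smallskip
\noindent
\textit{Claim 2.} $\nu(g)\le w\cdot b$.

The polynomial $\partial_i^{b_i}g$ involves only $x_{i+1},\dots,x_n$, and its leading monomial is $x^b/x_i^{b_i}$. By \eqref{eqn:derivative}, we have $\nu(\partial_i^{b_i}g)\ge\nu(g)-w_ib_i$. Next apply $\partial_{i+1}^{b_{i+1}}$, and continue in this way. We end with a nonzero constant, so $0\ge\nu(g)-w\cdot b$.

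\smallskip
\noindent
\textit{Claim 3.} $\nu(g)\ge1-w_i$.

We may assume $\nu(g)<1$, so that $|g(z(t))|$ is comparable to $t^{\nu(g)}$. Fix $s>w_i$. Since $z(t)\in E_t$, there is $z'(t)\in B$ with
$$
|z'(t)-z(t)|\le t^s\quad\text{and}\quad|\nabla f(z'(t))|\le t^{1-s}.
$$
By \eqref{eqn:derivative}, each derivative of $g$ of order $k\ge1$ is $O(t^{\nu(g)-kw_i})$ at $z(t)$. Taylor's formula gives $g(z'(t))-g(z(t))=o(t^{\nu(g)})$. As $g\in\overline{J_f}$, we conclude that
$$
ct^{\nu(g)}\le|g(z'(t))|\le C|\nabla f(z'(t))|\le Ct^{1-s}
$$
for small $t$. Thus $\nu(g)\ge1-s$, and we let $s$ tend to $w_i$.

\smallskip

Claims 2 and 3 give $w[b]\ge1$.
\end{proof}

\subsection{From weights to colength}

It remains to count the monomials with $w[b]<1$. We first count the lattice points of a simplex. The volume of the simplex is too small a lower bound when $n$ is large, so we prove an estimate that is exact for equal weights and integral $\lambda$.

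\begin{lem}\label{lem:simplex}
Let $u\in\R_{>0}^n$ with $\sum u_i\le n$, and let $\lambda>0$. Then $S=\{b\in\N^n\mid u\cdot b<\lambda\}$ has at least $\binom{n+\lambda-1}{n}$ elements.
\end{lem}

\begin{proof}
Put $T=\sum_{b\in\N^n}(\lambda-u\cdot b)_+$, where $y_+=\max\{y,0\}$. The average of $u\cdot b$ over all $b$ of degree $|b|=j$ is at most $j$. By Jensen's inequality,
$$
T\ge\sum_{b\in\N^n}(\lambda-|b|)_+\ge\binom{n+\lambda}{n+1}.
$$
The second inequality holds because the two sides agree at nonnegative integers $\lambda$, the left side is affine between them, and the right side is convex for $\lambda\ge0$.

Reversing each segment of $S$ parallel to the $i$-th basis vector $e_i$, we find
$$
\sum_{b\in S}b_i=\sum_{b\in S}\#\{j\ge1\mid b+je_i\in S\}\ge\sum_{b\in S}\left(\frac{\lambda-u\cdot b}{u_i}-1\right).
$$
Multiply by $u_i$ and sum over $i$. This gives $\lambda|S|-T\ge nT-n|S|$, and so
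$$
|S|\ge\frac{n+1}{n+\lambda}\,T\ge\binom{n+\lambda-1}{n}.
$$
\end{proof}

The extra term in $u[b]$ can be absorbed by transferring weight from heavy variables to light ones.

\begin{lem}\label{lem:penalty}
Let $u\in\R_{\ge0}^n$ with $\sum u_i\le n$, and let $\delta>2$. Then $\{b\in\N^n\mid u[b]<\delta\}$ has at least $\binom{n+\delta-3}{n}$ elements.
\end{lem}

\begin{proof}
If some $u_i$ vanishes, the set is infinite. Assume that all $u_i$ are positive. For a subset $H\subset\{i\mid u_i>2\}$, define $u^H$ by $u_i^H=2u_i-2$ for $i\in H$, and $u^H_i=u_i$ otherwise. When $H$ is the full set $\{i\mid u_i>2\}$, we have $u[b]\le u^H\cdot b+2$. It therefore suffices to prove that
\begin{equation}\label{eqn:heavy}
\#\{b\in\N^n\mid u^H\cdot b<\delta-2\}\ge\binom{n+\delta-3}{n}
\end{equation}
for all such pairs $(u,H)$. We use induction on $|H|$. The case $H=\emptyset$ is Lemma \ref{lem:simplex}.

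Pick $i\in H$, and pick $j$ with $u_j\le1$, so that $j\notin H$. Let $v$ be obtained from $u$ by replacing $(u_i,u_j)$ with $(u_i-1,2u_j)$, and put $H'=H\smallsetminus\{i\}$. Then $\sum v_k\le n$, and the induction hypothesis applies to $(v,H')$.

For $b\in\N^n$, write $b_i=2q+r$ with $r\in\{0,1\}$. Let $b'$ be obtained from $b$ by replacing $(b_i,b_j)$ with $(q,2b_j+r)$. The map $b\mapsto b'$ is injective. Since $u_j\le1\le u_i-1$, we have
$$
(2u_i-2)q+u_j(2b_j+r)\le(u_i-1)b_i+2u_jb_j.
$$
In other words, $u^H\cdot b'\le v^{H'}\cdot b$. Hence \eqref{eqn:heavy} for $(v,H')$ implies \eqref{eqn:heavy} for $(u,H)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:colength}]
The case $\delta=2$ is trivial, so assume $\delta>2$. Take $w$ as in Theorem \ref{thm:weights}. The monomials $x^b$ with $w[b]<1$ lie outside the initial ideal of $I$. They are therefore linearly independent in $\C[x_1,\dots,x_n]/I\simeq\O/\overline{J_f}$. The vector $u=\delta w$ satisfies $\sum u_i\le\delta\alpha\le n$, and Lemma \ref{lem:penalty} gives the result.
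\end{proof}

\section{Singularities in generic families}

\subsection{Splitting off powers and the uniform bound}

An admissible set always contains a pure power of a coordinate. Slicing through that point reduces the number of variables without increasing the codimension.

\begin{lem}\label{lem:split}
Let $W\ne\{0\}$ be an admissible subset of $P_{n,N}$, and let $m$ be the least multiplicity of an element of $W$. There is an admissible set $W'\subset P_{n-1,N}\cap\m^m$ such that
$$
x_n^m+W'\subset W,\qquad\codim W'\le\codim W,\qquad\me(W')\le\me(W)-\frac1m.
$$
\end{lem}

\begin{proof}
Let $f\in W$ have multiplicity $m$. Its initial form $\lim_{\epsilon\to0}\epsilon^{-m}f(\epsilon x)$ lies in $W$. After a linear change of coordinates, $x_n^m$ occurs in this form with coefficient $1$. Scaling $x_1,\dots,x_{n-1}$ to zero shows that $x_n^m\in W$.

The set $\{g\in P_{n-1,N}\cap\m^m\mid x_n^m+g\in W\}$ is thus closed and nonempty. It is stable under $GL_{n-1}$. It is also stable under scalars, since we may rescale $x_n$. Let $W'$ be one of its irreducible components. We have $W\subset\m^m$, so \eqref{eqn:dimension} with $A=P_{n,N}\cap\m^m$ gives
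$$
\codim W'-\binom{n+m-2}{n-1}\le\codim W-\binom{n+m-1}{n}.
$$
Hence $\codim W'\le\codim W$. The last assertion follows from Theorem \ref{thm:basic}(3).
\end{proof}

Repeating this step until the multiplicity is at least $e$, we obtain the following.

\begin{cor}\label{cor:reduce}
Let $W\subset P_{n,N}$ be admissible, and let $3\le e\le N+1$. There are an integer $0\le k\le n$ and an admissible set $W_e\subset P_{k,N}\cap\m^e$ such that
$$
\binom{k+e-1}{k}\le\codim W_e\le\codim W,\qquad0\le\me(W_e)\le\me(W)-\frac{n-k}{e-1}.
$$
If $k=n$, then $W_e=W$.
\end{cor}

\begin{proof}[Proof of Theorem \ref{thm:uniform}]
The upper bound for $\kappa:=\kappa_n(\frac n\delta)$ was proved in Section \ref{sec:admissible}. For the lower bound, take $N\ge\kappa^n$ so large that $Z_{n,N}(\frac n\delta)$ has a component $W$ of codimension $\kappa$.

Apply Lemma \ref{lem:split} repeatedly. Every set that arises has codimension at most $\kappa\le N$. As long as a variable remains, the set is therefore nonzero, and its least multiplicity is at most $\kappa$. It follows that $W$ contains a polynomial $\sum_{i=1}^nx_i^{m_i}$ with all $m_i\le\kappa$. By semicontinuity, a general $f\in W$ has Milnor number at most $\kappa^n\le N$. Hence $\m^N\subset J_f$, and $P_{n,N}\to\O/\overline{J_f}$ is surjective.

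Near a general point $f$, the variety $W$ is smooth and the Milnor number is constant. By Theorem \ref{thm:mu constant}, the tangent space $T_fW$ is contained in $\overline{J_f}$. Theorem \ref{thm:colength} now gives
$$
\kappa=\dim P_{n,N}/T_fW\ge\dim\O/\overline{J_f}\ge\binom{n+\delta-3}{n}.
$$

Finally, suppose $\binom{n+d-1}{n}\le l+n+1<\binom{n+d}{n}$. Then $d\ge2$ and $\kappa_n(\frac nd)\le l+n+1$, so $\beta_l(n)\ge\frac n2-\frac nd$. If $\kappa_n(\frac n\delta)\le l+n+1$, then $\binom{n+\delta-3}{n}<\binom{n+d}{n}$, which forces $\delta<d+3$.
\end{proof}

\subsection{The extremal family in large dimension}

Fix $d\ge3$, and put $r_n=\binom{n+d-1}{n}\sim\frac{n^{d-1}}{(d-1)!}$. All asymptotic notation in this subsection refers to $n\to\infty$ with $d$ fixed. It is uniform in $N\ge d$ and in the admissible set.

We first show that few variables are lost in reaching multiplicity $d$.

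\begin{lem}\label{lem:rough}
Let $W\subset P_{n,N}$ be admissible with $\me(W)\le\frac{n+1}{d}$. If $\codim W\le2r_n$, then the integer $k$ in Corollary \ref{cor:reduce} for $e=d$ satisfies $k=n-o(n)$. In all cases,
$$
\codim W\ge(1-o(1))r_n.
$$
\end{lem}

\begin{proof}
Apply Corollary \ref{cor:reduce} to $W_d$ with $e=d+1$, and let $s$ be the number of variables that remain. Then
$$
0\le\frac{n+1}{d}-\frac{n-k}{d-1}-\frac{k-s}{d}=\frac{s+1}{d}-\frac{n-k}{d(d-1)}.
$$
Thus $n-k\le(d-1)(s+1)$. If $\codim W\le2r_n$, then $\binom{s+d}{d}\le2r_n$, so $s=O(n^{1-1/d})$. This proves the first assertion. The second follows from $\codim W\ge r_k$.
\end{proof}

Next, we show that every competitor of $\m^d$ needs about twice as many conditions. The additional conditions are imposed at a singular point of the projectivized tangent cone.

\begin{prop}\label{prop:gap}
Let $W\subset P_{n,N}$ be admissible with $\me(W)\le\frac nd$. If $W\not\subset\m^d$ or $\me(W)<\frac nd$, then
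$$
\codim W\ge(2-o(1))r_n.
$$
\end{prop}

\begin{proof}
We may assume $\codim W\le2r_n$. Take $W_d\subset P_{k,N}\cap\m^d$ as in Corollary \ref{cor:reduce}. By Lemma \ref{lem:rough}, we have $k=n-o(n)$, and in particular we may assume $k>d$. We claim that
\begin{equation}\label{eqn:strict}
\me(W_d)<\frac kd.
\end{equation}
If $k<n$, this follows from $\frac nd-\frac{n-k}{d-1}<\frac kd$. If $k=n$, then $W=W_d\subset\m^d$, and it is the hypothesis.

Let $S_d$ be the space of forms of degree $d$ in $k$ variables, and let $U$ be an irreducible component of $W_d\cap S_d$. By \eqref{eqn:dimension} with $A=P_{k,N}\cap\m^d$,
\begin{equation}\label{eqn:two layers}
\codim W\ge\codim W_d\ge r_k+\codim(U,S_d).
\end{equation}
For every nonzero $g\in U$, the divisor of $g$ in $\mathbb P^{k-1}$ has a singular point with minimal exponent less than $\frac kd$. If $g$ is reduced, this follows from \eqref{eqn:strict} and Theorem \ref{thm:cone}. Otherwise, a general point of a multiple component has minimal exponent at most $\frac12$.

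For a fixed point $p\in\mathbb P^{k-1}$, dehomogenization at $p$ identifies $S_d$ with $P_{k-1,d}$. The forms that are singular at $p$ with minimal exponent at most $\frac kd$ correspond to a closed invariant subset of $P_{k-1,d}\cap\m^2$. Its components are admissible, so by Lemma \ref{lem:rough} they have codimension at least $(1-o(1))r_{k-1}$. Letting $p$ vary, we obtain
$$
\codim(U,S_d)\ge(1-o(1))r_{k-1}-(k-1)=(1-o(1))r_n,
$$
where the last step uses $d\ge3$. Together with \eqref{eqn:two layers}, this completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
The space $P_{n,N}\cap\m^d$ lies in $Z_{n,N}(\frac nd)$ and has codimension $r_n$. By Proposition \ref{prop:gap}, every component not contained in it has codimension at least $(2-o(1))r_n$. This proves (1). The same proposition gives $\kappa_n(\alpha)\ge(2-o(1))r_n$ uniformly for $\alpha<\frac nd$, which proves (2).

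For (3), let $N>d$, and consider the polynomials in $\m^d$ whose part of degree $d$ does not involve $x_n$. They form a linear subspace of codimension $r_n+r_{n-1}\le2r_n$. A general member is semiquasihomogeneous with weights $(\frac1d,\dots,\frac1d,\frac1{d+1})$. By Theorem \ref{thm:basic}(1) and (4), we have $\kappa_n(\frac{n-1}{d}+\frac1{d+1})\le2r_n$.
\end{proof}

\subsection{Minimum points}

Let $f$ be a minimum. For small $t$, the set $\{x\in B\cap\R^n\mid f(x)\le t\}$ is a compact manifold with boundary in $F_t$. These manifolds form a horizontal family, and their volumes are periods. By Theorem \ref{thm:periods},
\begin{equation}\label{eqn:real vs complex}
\text{the index of the minimum }f\text{ is at most }\frac n2-\me(f).
\end{equation}
In addition, the cubic part of $f$ vanishes on the kernel of its Hessian, since $f\ge0$ near the origin. These two facts reduce Theorem \ref{thm:minima} to Proposition \ref{prop:gap} with $d=4$.

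\begin{proof}[Proof of Theorem \ref{thm:minima}]
In $K$ variables, consider the real polynomials in $\m^4$ whose quartic part is positive definite and defines a smooth complex projective hypersurface. They are minima of index $\frac K4$. Their Zariski closure has codimension $\binom{K+3}{3}\le l+K+1$. Hence $\beta_l^{\min}\ge\frac K4$.

For the reverse inequality, we argue by contradiction. Suppose that for some $\beta>\frac K4$, some $n$ and some $N\ge4$, the Zariski closure of the set of minima of index at least $\beta$ has a component $W$ with $\codim W\le l+n+1$. This set of minima is stable under $GL_n(\R)$ and positive scalars, so $W$ is admissible. By \eqref{eqn:real vs complex} and Theorem \ref{thm:basic}(1), we have $\me(W)\le\frac n2-\beta$.

Let $k$ be the corank of the Hessian of a general element of $W$. Minima are dense in $W$. Therefore, for every element of $W$ of corank exactly $k$, the cubic part vanishes on the kernel of the Hessian. Taking an initial form and changing coordinates, we see that $Q=x_{k+1}^2+\dots+x_n^2$ lies in $W$.

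Quadratic forms of corank at least $k$ have codimension $\binom{k+1}{2}$. By the theorem on fiber dimensions, every component of $W\cap(Q+\m^3)$ has codimension at most $l-\binom{k+1}{2}$ in $Q+(P_{n,N}\cap\m^3)$. By \eqref{eqn:dimension}, the closed invariant set
$$
\{g\in P_{k,N}\cap\m^3\mid Q+g\in W\}
$$
then has a component $W'$ of codimension at most $l-\binom{k+1}{2}$ in $P_{k,N}\cap\m^3$. This component is admissible. Using the condition on cubic parts and Theorem \ref{thm:basic}(3), we obtain
$$
W'\subset\m^4,\qquad\codim W'\le l+k+1,\qquad0\le\me(W')<\frac k2-\frac K4.
$$
The first two properties give $\binom{k+3}{3}\le l+k+1$, so $k\le K$. Hence $\me(W')<\frac k4$. By the definition of $K$, we also have
\begin{equation}\label{eqn:minima codim}
\codim W'\le(1+o(1))\frac{K^3}{6}\quad\text{as }l\to\infty.
\end{equation}

Apply Corollary \ref{cor:reduce} to $W'$ with $e=5$, and let $s$ be the number of variables that remain. Then $0\le\frac k2-\frac K4-\frac{k-s}{4}$, that is, $K-k\le s$. Moreover, $\binom{s+4}{4}=O(K^3)$ by \eqref{eqn:minima codim}. Thus $k=K-o(K)$. Proposition \ref{prop:gap} with $d=4$ now gives $\codim W'\ge(2-o(1))\frac{K^3}{6}$. None of these estimates depends on $n$ or $N$, so this contradicts \eqref{eqn:minima codim} for all large $l$.
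\end{proof}

\begin{rmk}\label{rmk:stable}
For arbitrary critical points, the same argument produces $W'\subset\m^3$, and one uses $d=3$ and $e=4$. For large $l$, it gives $\sup_n\beta_l(n)=\frac K6$, where now $K$ is the largest integer with $\binom{K+1}{2}\le l$. This agrees with the asymptotic value $\sqrt{2l}/6$ predicted by Arnold.
\end{rmk}

\end{document}
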